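\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{\underline{Theorem}}[section]
\newtheorem{lemma}{\underline{Lemma}}[section]
\newtheorem{corollary}{\underline{Corollary}}[section]
\newtheorem{remark}{\underline{Remark}}[section]
\newtheorem{problem}{\underline{Problem}}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{On the Exact Tradeoff Between Ergodic Sum-Rate and Number of Active Users in Fading Cognitive Multiple-Access Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how much of the ergodic sum capacity of a fading cognitive multiple-access channel can be lost when at most $L$ of its $K$ secondary users may transmit at once. Zhang, Cui, and Liang showed that nothing is lost with $L=1$, i.e., with dynamic time-division multiple access (D-TDMA), when all power constraints are long-term, and with $L=M+1$ when $M$ primary receivers impose short-term interference constraints. We settle the remaining range. For every $K$, $M$, and $L$, and each combination of long-term and short-term constraints, we find the best possible lower bound on the $L$-user sum-rate as a function of the sum capacity. The bound holds for arbitrarily dependent fading without atoms, and it is tight at every value of the capacity. In particular, under long-term transmit-power and short-term interference-power constraints with $K>M$, the worst-case loss of D-TDMA is exactly $1/e$ nats for $M=1$, $2/e$ nats for $M=2$, and $\log M$ nats for $M\geq 3$. The corresponding constant is obtained for every $L$. The D-TDMA constants are also shown to be the largest possible gains of successive decoding over treating interference as noise.
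\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{} cognitive radio network may share the band of a primary network as long as the interference that it causes at each primary receiver (PR) stays below a given level \cite{Haykin,Gastpar}. When the channels fade, such an interference-power constraint (IPC) can be imposed on average, as a long-term (LT) constraint, or in every fading state, as a short-term (ST) constraint. The same choice arises for the transmit-power constraint (TPC) of each secondary user (SU). The resulting resource allocation problems are surveyed in \cite{survey}.

This paper concerns the uplink of such a network, the single-antenna fading cognitive multiple-access channel (C-MAC) with $K$ SUs and $M$ PRs. The complexity of the decoder at the secondary base station (BS) grows with the number of SUs that transmit together. We therefore compare the ergodic sum capacity $C$ with the largest ergodic sum-rate $C_L$ that is available when at most $L$ SUs are active in each fading state. The case $L=1$ is dynamic time-division multiple access (D-TDMA).

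For the fading MAC without PRs, the equality $C_1=C$ under the LT-TPC is due to Knopp and Humblet \cite{Knopp}; see also \cite{Tse}. The work closest to ours is that of Zhang, Cui, and Liang \cite{ZCL}, who considered independent, continuously distributed channel gains. They proved that $C_1=C$ under the LT-TPC with the LT-IPC \cite[Theorem 3.1]{ZCL}, and that $C_{M+1}=C$ under the LT-TPC with the ST-IPC \cite[Lemma 3.3]{ZCL}. They also gave state-by-state conditions for the optimality of D-TDMA. From the bound $M+1$ and from simulations, they suggested that D-TDMA is nearly optimal when $M$ is small, but they did not bound its loss. Later work has treated multiuser diversity for large $K$ \cite{Nekouei1,Nekouei2}, and a BS that does not use successive decoding \cite{Inaltekin,Kang}. In the latter setting, Kang \emph{et al.} \cite{Kang} deduced from \cite{ZCL} that successive decoding brings no gain when all constraints are long-term. We know of no earlier determination of the loss in the cases where it is positive. The estimate that follows directly from \cite{ZCL}, by keeping the $L$ strongest of $M+1$ active SUs, is $C-C_L\leq\log\frac{M+1}{L}$. This estimate turns out not to be tight for any $L\leq M$. Our results are the following.
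\begin{itemize}
\item We give a function $\Phi$, which depends only on $K$, $L$, and the number of ST constraints, such that $C_L\geq\Phi(C)$. No independence or density is required of the fading, and any number of LT constraints may be present. We then show that, for every $R>0$, the infimum of $C_L$ over the channels with $C=R$ equals $\Phi(R)$. The two equalities of \cite{ZCL} are cases in which $\Phi(R)=R$.

\item For the LT-TPC with the ST-IPC and $L\leq M<K$, we show that the supremum of $C-C_L$ is
\begin{equation}\label{eq:Delta}
\Delta(M,L)=
\begin{cases}
(M-L+1)\,s_L/L, & Ms_L<L,\\
\log(M/L), & Ms_L\geq L,
\end{cases}
\end{equation}
where $s_L$ is the root in $(0,1)$ of $s=L(s-1-\log s)$. Since $s_1=1/e$, D-TDMA with a single PR loses at most $1/e$ nats (about $0.53$ bits), whatever the number of SUs, the fading, and the power budgets. We also find the worst-case ratio $C_1/C$ and the largest possible gain from successive decoding.
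\end{itemize}

Two standard ideas enter the proofs. One is the use of time-sharing, or of Lyapunov's convexity theorem, to remove the duality gap of a nonconvex allocation problem \cite{Yu,Luo,Ribeiro}. The other is the counting of tight constraints at a vertex of a polytope, as in iterative rounding \cite{Lau}. The main new steps are Lemmas \ref{lem:two} and \ref{lem:state}, together with the matching construction.

Section \ref{sec:model} describes the model. Section \ref{sec:main} establishes the bound and its tightness, and Section \ref{sec:cases} evaluates it for each combination of constraints. Numerical values appear in Section \ref{sec:num} and closing comments in Section \ref{sec:conc}. The longer proofs are in the appendices.

\section{System Model}\label{sec:model}

We use the block-fading C-MAC of \cite{ZCL}. In the fading state $\alpha$, the power gain from SU $k$ to the BS is $h_k\geq0$, and that from SU $k$ to PR $m$ is $g_{km}\geq0$, for $k=1,\ldots,K$ and $m=1,\ldots,M$. The noise at the BS is complex Gaussian with unit variance. The state process is stationary and ergodic, and the BS knows the current state. We assume only that the distribution of $\alpha$ has no atoms. This holds whenever the gains have a joint density. Any other distribution of the gains is covered by appending to $\alpha$ an independent uniform random variable, which amounts to allowing time-sharing.

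A \emph{policy} is a measurable map from $\alpha$ to a vector $p(\alpha)\in\mathbb{R}_+^K$ of transmit powers. Its ergodic sum-rate, in nats, is
\begin{equation}\label{eq:rate}
\E\Big[\log\Big(1+\sum_{k=1}^K h_kp_k(\alpha)\Big)\Big].
\end{equation}
The policy is \emph{feasible} if it satisfies $N\geq0$ ST constraints and $N'\geq0$ LT constraints,
\begin{align}
\sum_{k=1}^K a_{nk}(\alpha)p_k(\alpha)&\leq1,\quad \forall\alpha,\ n=1,\ldots,N, \label{eq:ST}\\
\E\Big[\sum_{k=1}^K b_{jk}(\alpha)p_k(\alpha)\Big]&\leq1,\quad j=1,\ldots,N', \label{eq:LT}
\end{align}
whose coefficients are finite, nonnegative, and measurable. After division by their positive thresholds, the ST-TPC $p_k\leq P_k^{\rm ST}$ and the ST-IPC $\sum_kg_{km}p_k\leq\Gamma_m^{\rm ST}$ have the form (\ref{eq:ST}). Likewise, the LT-TPC $\E[p_k]\leq P_k^{\rm LT}$ and the LT-IPC $\E[\sum_kg_{km}p_k]\leq\Gamma_m^{\rm LT}$ have the form (\ref{eq:LT}). The four combinations studied in \cite{ZCL} are:
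\begin{itemize}
\item Case I: LT-TPC with LT-IPC, where $N=0$;
\item Case II: LT-TPC with ST-IPC, where $N=M$;
\item Case III: ST-TPC with LT-IPC, where $N=K$;
\item Case IV: ST-TPC with ST-IPC, where $N=K+M$.
\end{itemize}

The ergodic sum capacity $C$ is the supremum of (\ref{eq:rate}) over feasible policies, and is assumed to be finite. For an integer $L\geq1$, a vector is \emph{$L$-sparse} if it has at most $L$ nonzero entries. An \emph{$L$-user policy} is one for which $p(\alpha)$ is $L$-sparse for all $\alpha$. For a nonnegative vector $x$, we write $|x|=\sum_kx_k$. Inequalities between vectors hold entrywise, and $\mathbf{1}$ is the all-one vector.

\section{Ergodic Sum-Rate With at Most $L$ Active Users}\label{sec:main}

The quantity $C_L$ is the optimal value, understood as a supremum, of the following problem, which is not convex for $L<K$.

\begin{problem}\label{prob:erg}
Maximize (\ref{eq:rate}) over $L$-user policies, subject to (\ref{eq:ST}) and (\ref{eq:LT}).
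\end{problem}

We first define the function that will bound $C_L$. We then reduce Problem \ref{prob:erg} to a single fading state, prove the bound there, and show that it is tight.

\subsection{The Tradeoff Function}

Let $D(s)=s-1-\log s$ for $s>0$. This function is nonnegative, and is strictly decreasing on $(0,1]$. Hence $s-LD(s)$ increases strictly from $-\infty$ to $1$ on $(0,1]$, and has there a unique zero $s_L$. The equations
\begin{equation}\label{eq:Lambda}
u=\frac{D(s)}{s-LD(s)},\qquad \Lambda(u)=s-LD(s),\qquad s_L<s\leq1,
\end{equation}
define a continuous, strictly decreasing function $\Lambda:[0,\infty)\to(0,1]$, with $u\to\infty$ as $s\downarrow s_L$. They give $\Lambda(u)u=D(s)$ and $\Lambda(u)(1+Lu)=s$. Substituting these two relations shows that, for all $Y\geq0$,
\begin{equation}\label{eq:tangent}
\log(1+Lu)+\Lambda(u)\big(Y-(L-1)u\big)-\log(1+Y)=D\big(\Lambda(u)(1+Y)\big)\geq0 .
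\end{equation}
Both sides vanish at $Y=z(u)$, where
\begin{equation}\label{eq:z}
z(u)=\frac{1}{\Lambda(u)}-1\geq Lu .
\end{equation}
To interpret $\Lambda(u)$, suppose that $L$ SUs each supply received power $u$ at no cost, and that a further SU supplies any amount at a fixed price per unit. Then $\Lambda(u)$ is the price at which it just ceases to pay to replace one of the $L$ SUs by the further one.

For $X\geq0$, put $W(u,X)=\log(1+Lu)+\Lambda(u)(X-Nu)$ and
\begin{equation}\label{eq:V}
V(X)=
\begin{cases}
\log(1+X), & L\geq\min(K,N+1),\\
\log(1+LX/K), & L<K\leq N,\\
\displaystyle\min_{0\leq u\leq X/N}W(u,X), & L\leq N<K.
\end{cases}
\end{equation}
These three ranges cover all $K$, $N$, and $L$. The function $V$ is continuous, and $0\leq V(X)\leq\log(1+X)$. In the third range, the choice $u=X/N$ gives
\begin{equation}\label{eq:Vupper}
V(X)\leq\log(1+LX/N).
\end{equation}
The \emph{tradeoff function} $\Phi$ is the largest convex function on $[0,\infty)$ with $\Phi(R)\leq V(e^R-1)$ for all $R$. Equivalently \cite[Sec.~17]{Rockafellar},
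\begin{equation}\label{eq:Phi}
\Phi(R)=\inf\Big\{\sum_{i=1}^2\pi_iV(X_i):\ \pi_i,X_i\geq0,\ \pi_1+\pi_2=1,\ \sum_{i=1}^2\pi_i\log(1+X_i)=R\Big\}.
\end{equation}
Being convex with $0\leq\Phi(R)\leq R$, it is continuous.

\subsection{Lower Bound on the Sum-Rate}

Although Problem \ref{prob:erg} is not convex, its LT constraints admit Lagrange multipliers.

\begin{lemma}\label{lem:dual}
There exist $\nu_1,\ldots,\nu_{N'}\geq0$ such that
\begin{equation}\label{eq:dual}
\E\Big[\log\Big(1+\sum_kh_kq_k\Big)-\sum_{j,k}\nu_jb_{jk}q_k\Big]+\sum_j\nu_j\leq C_L
\end{equation}
for every $L$-user policy $q$ that satisfies (\ref{eq:ST}) and makes the expectations in (\ref{eq:rate}) and (\ref{eq:LT}) finite.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:dual}.
\end{IEEEproof}

Now fix a fading state, discard the SUs with $h_k=0$, and take the received powers $y_k=h_kq_k$ as variables. Put $A_{nk}=a_{nk}/h_k$ and $c_k=\sum_j\nu_jb_{jk}/h_k$. Maximizing the integrand in (\ref{eq:dual}) is then an instance of the following problem.

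\begin{problem}\label{prob:state}
Let $A$ be a nonnegative matrix with $N$ rows and at most $K$ columns, let $c\geq0$, and let $\cP=\{y\geq0:Ay\leq\mathbf{1}\}$. Maximize $\log(1+|y|)-c^Ty$ over the $L$-sparse vectors $y\in\cP$.
\end{problem}

We need to make a vector sparse while controlling both its total received power and its cost. Define the \emph{load} of $x$ by $\ell(x)=\sum_{n}(Ax)_n$. The next lemma shows that the number of SUs required is governed by the load, however many constraints there are.

\begin{lemma}\label{lem:load}
Let $x\in\cP$ satisfy $\ell(x)\leq L-1$, and let $r$ be any real vector. Then there is an $L$-sparse $y\in\cP$ with $|y|=|x|$ and $r^Ty\geq r^Tx$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:load}.
\end{IEEEproof}

For $L\leq N$ the load may exceed $L-1$. In that case one of two alternatives is always available. They correspond to the two options in the interpretation of $\Lambda(u)$ above.

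\begin{lemma}\label{lem:two}
Suppose that $L\leq N$, that $\cP$ is bounded, and that $r\leq\mathbf{1}$. Let $\mu=\max_{y\in\cP}r^Ty$ be attained at a point $x$ with $|x|=Nu$, and let $z\geq Lu$. Then some $L$-sparse $y\in\cP$ satisfies one of the following:
\begin{itemize}
\item[(i)] $|y|=z$ and $\mu-r^Ty\leq(N-L+1)u$;
\item[(ii)] $Lu\leq|y|\leq z$ and $\mu-r^Ty\leq(N-L)u$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:two}.
\end{IEEEproof}

Choosing $u$ according to the marginal cost of received power leads to the following bound.

\begin{lemma}\label{lem:state}
For every $x\in\cP$, the supremum in Problem \ref{prob:state} is at least $V(|x|)-c^Tx$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:state}.
\end{IEEEproof}

Averaging over the fading states gives the first half of the main result.

\begin{theorem}\label{thm:lower}
For every fading distribution without atoms, and all constraints of the form (\ref{eq:ST}) and (\ref{eq:LT}),
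\begin{equation}
C_L\geq\Phi(C).
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:lower}.
\end{IEEEproof}

\subsection{Tightness of the Bound}

The second half is that $\Phi$ cannot be increased at any point, even for the particular constraints of \cite{ZCL}.

\begin{theorem}\label{thm:tight}
Fix $K,M,L\geq1$ and one of Cases I--IV. For every $R>0$ and $\epsilon>0$, there is a C-MAC whose gains have a joint density and for which
\[
C=R\qquad\text{and}\qquad C_L\leq\Phi(R)+\epsilon .
\]
There is also a C-MAC with independent gains, each having a density, for which $C=R$ and $C_L\leq V(e^R-1)+\epsilon$.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:tight}.
\end{IEEEproof}

\begin{remark}
In Case II with $L\leq M<K$, the worst channels have a simple form. Each of $M$ SUs is limited by its own nearby PR. The other SUs are far from all PRs and are limited only by their average power. The convex envelope in (\ref{eq:Phi}) appears because the fading can alternate between two such configurations.
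\end{remark}

\section{Worst-Case Loss Under Mixed Power Constraints}\label{sec:cases}

We now evaluate the bound. We shall use the fact that an affine lower bound on $V(e^R-1)$ is also a lower bound on $\Phi(R)$.

\subsection{Long-Term Transmit-Power and Interference-Power Constraints}

Here $N=0$, so $\Phi(R)=R$ already for $L=1$. The equality $C_1=C$ of \cite{ZCL} therefore holds for every fading distribution without atoms. This includes distributions under which several SUs tie for the best channel with positive probability, an event that the proof in \cite{ZCL} has to exclude.

\subsection{Long-Term Transmit-Power and Short-Term Interference-Power Constraints}

Here $N=M$, and $C_L=C$ for $L\geq\min(K,M+1)$. The range $L<K\leq M$ is treated in the next subsection. In the remaining range we have the following.

\begin{theorem}\label{thm:gap}
In Case II with $L\leq M<K$,
\[
C-C_L\leq\Delta(M,L),
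\]
where $\Delta(M,L)$ is given by (\ref{eq:Delta}). No smaller constant is valid, even for independent gains with densities. Moreover, if $Ms_L\geq L$, then
\begin{equation}\label{eq:closed}
\Phi(R)=\log\Big(1+\frac{L}{M}(e^R-1)\Big).
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:gap}.
\end{IEEEproof}

\begin{remark}
We always have $\Delta(M,L)<\log\frac{M+1}{L}$. This is clear if $Ms_L\geq L$. Otherwise put $\eta=s_L/L=D(L\eta)$. The difference between the two sides is then $\eta-D((M+1)\eta)$, which is positive because $L\eta<(M+1)\eta<1+\eta$.
\end{remark}

For D-TDMA we obtain the worst-case ratio as well.

\begin{corollary}\label{cor:tdma}
In Case II with $K>M$, the supremum of $C-C_1$ is $1/e$ for $M=1$, $2/e$ for $M=2$, and $\log M$ for $M\geq3$. The infimum of $C_1/C$ is $\inf_{X>0}V(X)/\log(1+X)$, which equals $1/M$ for $M\geq2$. These values are unchanged if only independent gains with densities are allowed.
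\end{corollary}
\begin{IEEEproof}
For $L=1$ we have $\Lambda(u)=1+\log s$ and $s_1=1/e$, so the first claim follows from Theorem \ref{thm:gap}. The formula for the infimum follows from Theorem \ref{thm:lower} and the second part of Theorem \ref{thm:tight}. Letting $X\to0$ in (\ref{eq:Vupper}) shows that the infimum is at most $1/M$. For $M\geq3$, (\ref{eq:closed}) gives $\Phi(R)\geq R/M$. For $M=2$, the inequality $1+\log s\leq2s^2$ and the relation $s=\Lambda(u)(1+u)$ give $2\Lambda(u)\geq(1+u)^{-2}$. By concavity of the logarithm, for $0\leq u\leq X/2$,
\[
\log(1+X)\leq2\log(1+u)+\frac{X-2u-u^2}{(1+u)^2}\leq2W(u,X).
\]
Thus $V(X)\geq\frac12\log(1+X)$.
\end{IEEEproof}

Next, suppose as in \cite{Kang} that any number of SUs may transmit, but that the BS decodes each of them by treating the others as noise. The sum-rate at received powers $y$ is then $\sum_k\log\big(1+\frac{y_k}{1+|y|-y_k}\big)$. Let $C_{\rm TIN}$ be the supremum of its expectation over feasible policies.

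\begin{corollary}\label{cor:tin}
In Case II with $K>M$, the supremum of $C-C_{\rm TIN}$ equals $\Delta(M,1)$.
\end{corollary}
\begin{IEEEproof}
See Appendix \ref{app:tin}.
\end{IEEEproof}

\subsection{Short-Term Transmit-Power Constraints}

In Cases III and IV we have $N\geq K$, and the same is true in Case II if $K\leq M$. For $L<K$, the function $V(e^R-1)=\log(1+\frac LK(e^R-1))$ is convex and so equals $\Phi(R)$. By Theorems \ref{thm:lower} and \ref{thm:tight}, the supremum of $C-C_L$ is $\log(K/L)$, and the infimum of $C_L/C$ is $L/K$. In contrast with Case II, the loss under the ST-TPC has no bound that is independent of $K$.

\section{Numerical Examples}\label{sec:num}

Table \ref{tab:gap} lists the worst-case loss in Case II with $K>M$. For comparison, the estimate $\log\frac{M+1}{L}$ gives $0.693$ for $M=L=1$ and $0.405$ for $M=L=2$, whereas the exact values are $0.368$ and $0.232$.

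\begin{table}[h]
\centering
\caption{Supremum of $C-C_L$ in nats, for Case II with $K>M$}\label{tab:gap}
\begin{tabular}{c|c|cccccc}
$L$ & $s_L$ & $M=1$ & $M=2$ & $M=3$ & $M=4$ & $M=5$ & $M=6$\\ \hline
1 & 0.3679 & 0.368 & 0.736 & 1.099 & 1.386 & 1.609 & 1.792\\
2 & 0.4639 & 0 & 0.232 & 0.464 & 0.696 & 0.916 & 1.099\\
3 & 0.5205 & 0 & 0 & 0.173 & 0.347 & 0.520 & 0.693\\
4 & 0.5598 & 0 & 0 & 0 & 0.140 & 0.280 & 0.420
\end{tabular}
\end{table}

For $M=1$, numerical evaluation of the infimum in Corollary \ref{cor:tdma} gives about $0.818$, near $X=1.02$. The fraction of the capacity that D-TDMA is guaranteed to achieve thus drops from about $82\%$ with one PR to exactly $50\%$ with two.

\section{Concluding Remarks}\label{sec:conc}

We have found the least ergodic sum-rate that $L$ simultaneously active SUs can have in a fading C-MAC of given sum capacity. It does not depend on the number of LT constraints, and it does not depend on the number of SUs once this exceeds the number of ST constraints. The result gives an exact meaning to the near-optimality of D-TDMA observed in \cite{ZCL}.

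The bounds are worst-case over the fading, and a particular model such as symmetric Rayleigh fading may lose much less. If the gains are required to be independent, the worst-case difference and ratio stay the same, and $\Phi(R)$ remains tight wherever it equals $V(e^R-1)$. At other values of $R$ our construction uses dependent gains, and we do not know whether this is necessary. Weighted sum-rates and multi-antenna receivers are not covered here.

\appendices

\section{Proof of Lemma \ref{lem:dual}}\label{app:dual}

For $q\in\mathbb{R}_+^K$, let
\begin{equation}\label{eq:f}
f(\alpha,q)=\Big(\log\Big(1+\sum_kh_kq_k\Big),\ \sum_kb_{1k}q_k,\ \ldots,\ \sum_kb_{N'k}q_k\Big).
\end{equation}
Let $\mathcal{S}$ be the set of vectors $\E[f(\alpha,q(\alpha))]$, where $q$ ranges over the policies in the lemma. We use Lyapunov's theorem \cite{Lyapunov} in the following form: if $\varphi$ is an integrable, finite-dimensional random vector on a probability space without atoms, and $t\in[0,1]$, then there is an event $E$ with $\E[\varphi 1_E]=t\,\E[\varphi]$.

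Given two policies $q$ and $q'$ as in the lemma, apply this to $\varphi=f(\alpha,q(\alpha))-f(\alpha,q'(\alpha))$. The policy that equals $q$ on $E$ and $q'$ elsewhere is again of the same kind, and it realizes the convex combination with weights $t$ and $1-t$. Hence $\mathcal{S}$ is convex. Now
\[
C_L=\sup\{\rho:(\rho,\beta)\in\mathcal{S},\ \beta\leq\mathbf{1}\}
\]
is a convex program with a finite value, and the zero policy satisfies its constraints strictly. By Slater's condition \cite[Sec.~28]{Rockafellar}, there is $\nu\geq0$ with $\rho-\nu^T(\beta-\mathbf{1})\leq C_L$ on $\mathcal{S}$. This is (\ref{eq:dual}).

\section{Proof of Lemma \ref{lem:load}}\label{app:load}

The set $\mathcal{Q}=\{y\in\cP:|y|=|x|,\ \ell(y)\leq L-1\}$ is a bounded polytope containing $x$. Let $y$ be a vertex of $\mathcal{Q}$ that maximizes $r^Ty$. Let $S$ be its support, and let $T=\{n:(Ay)_n=1\}$. Since $\ell(y)\leq L-1$, the set $T$ has at most $L-1$ elements. Consider the following equations for a real vector $d$ supported on $S$:
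\begin{equation}\label{eq:d}
\sum_kd_k=0,\qquad (Ad)_n=0\ \ (n\in T),\qquad \ell(d)=0 .
\end{equation}
If $T$ has at most $L-2$ elements, there are at most $L$ equations. If $T$ has $L-1$ elements, then $(Ay)_n=0$ for all $n\notin T$. These rows of $A$ therefore vanish on $S$, and the last equation in (\ref{eq:d}) follows from the others. In both cases the system has rank at most $L$.

If $S$ had more than $L$ elements, (\ref{eq:d}) would have a solution $d\neq0$. Then $y\pm\epsilon d\in\mathcal{Q}$ for small $\epsilon>0$, which is impossible at a vertex. Hence $y$ is $L$-sparse.

\section{Proof of Lemma \ref{lem:two}}\label{app:two}

Put $\theta=(L-1)/N$ and $\cF=\{y\in\cP:r^Ty=\mu\}$. Since $r\leq\mathbf{1}$, we have $\mu\leq|x|=Nu$. Let $\bar x$ be a vertex of the face $\cF$ with the largest sum of entries, so that $|\bar x|\geq Nu$. As a vertex of $\cP$, it is $N$-sparse.

\emph{Suppose first that $\theta|\bar x|\geq z$.} Since $\theta|x|=(L-1)u\leq z$, the segment from $x$ to $\bar x$ contains a point $\hat x\in\cF$ with $\theta|\hat x|=z$. The vector $\theta\hat x$ lies in $\cP$, and its load is at most $\theta N=L-1$. Lemma \ref{lem:load} gives an $L$-sparse $y\in\cP$ with $|y|=z$ and
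\[
\mu-r^Ty\leq(1-\theta)\mu\leq(1-\theta)Nu=(N-L+1)u .
\]
Thus (i) holds.

\emph{Suppose now that $\theta|\bar x|<z$.} List the nonzero entries of $\bar x$, padded with zeros if necessary, as $\bar x_1,\ldots,\bar x_N$. Since $r^T\bar x=\mu\leq Nu\leq|\bar x|$, there are numbers $w_k$ with
\[
r_k\bar x_k\leq w_k\leq\bar x_k,\qquad \sum_{k=1}^Nw_k=Nu .
\]
Order the indices so that $w_1\geq\cdots\geq w_N$. For $\xi\in[0,1]^N$, let $y(\xi)$ have the entries $\xi_k\bar x_k$. Then $y(\xi)\in\cP$, and
\begin{equation}\label{eq:w}
|y(\xi)|\geq w^T\xi,\qquad \mu-r^Ty(\xi)=\sum_kr_k\bar x_k(1-\xi_k)\leq Nu-w^T\xi .
\end{equation}
Let $\xi^{j}$ be the indicator vector of the first $j$ indices. By the ordering, $w^T\xi^j\geq ju$. There are three possibilities.
\begin{itemize}
\item $|y(\xi^L)|\leq z$. By (\ref{eq:w}), the vector $y(\xi^L)$ satisfies (ii).

\item $|y(\xi^{L-1})|\leq z<|y(\xi^L)|$. Some $\xi$ on the segment from $\xi^{L-1}$ to $\xi^L$ has $|y(\xi)|=z$. It is $L$-sparse, and $w^T\xi\geq(L-1)u$. By (\ref{eq:w}), $y(\xi)$ satisfies (i).

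\item $z<|y(\xi^{L-1})|$. Both $\xi=\xi^{L-1}$ and $\xi=\theta\mathbf{1}$ satisfy $|\xi|=L-1$ and $w^T\xi\geq(L-1)u$. Also $|y(\theta\mathbf{1})|=\theta|\bar x|<z$. Hence some $\xi$ on the segment between them satisfies
\[
|\xi|=L-1,\qquad |y(\xi)|=z,\qquad \mu-r^Ty(\xi)\leq(N-L+1)u .
\]
Consider the box $\{y:0\leq y\leq\bar x\}\subseteq\cP$, described on the support of $\bar x$ by the constraints $y_k/\bar x_k\leq1$. With respect to these constraints, the load of $y(\xi)$ is at most $|\xi|=L-1$. Lemma \ref{lem:load}, applied to the box, gives an $L$-sparse vector that satisfies (i).
\end{itemize}

\section{Proof of Lemma \ref{lem:state}}\label{app:state}

Let $X=|x|$, and write $G(y)=\log(1+|y|)-c^Ty+c^Tx$. We must show that the supremum of $G$ over the $L$-sparse vectors of $\cP$ is at least $V(X)$.

If $L\geq K$, take $y=x$. If $L\geq N+1$, then $\ell(x)\leq L-1$, and Lemma \ref{lem:load} applies with $r=-c$. If $L<K\leq N$, keep the $L$ largest entries of $x$; this gives $|y|\geq LX/K$ and $c^Ty\leq c^Tx$. From now on, let $L\leq N<K$.

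We make two reductions. First, replacing $A$ by $A+\epsilon\mathbf{1}\mathbf{1}^T$ makes $\cP$ smaller and bounded, and $x/(1+\epsilon X)$ lies in the new polytope. Since $V$ is continuous and $\epsilon>0$ is arbitrary, we may assume that $\cP$ is bounded. Second, consider the linear program of minimizing $c^Ty$ subject to $y\in\cP$ and $|y|\geq X$. By scaling down, it has a solution with $|y|=X$. Replacing $x$ by this solution only strengthens the claim. By linear programming duality, there is then $\lambda\geq0$ such that $x$ maximizes $\lambda|y|-c^Ty$ over $\cP$.

If $\lambda=0$, then $c^Tx=0$, and the face $\{y\in\cP:c^Ty=0\}$ has a vertex whose entries sum to at least $X$. This vertex is $N$-sparse. Its $L$ largest entries form a vector $y$ with $G(y)\geq\log(1+LX/N)\geq V(X)$, by (\ref{eq:Vupper}).

Let $\lambda>0$. Put $r=\mathbf{1}-c/\lambda\leq\mathbf{1}$ and $\mu=r^Tx=\max_{y\in\cP}r^Ty$. Then
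\begin{equation}\label{eq:G}
G(y)=\log(1+|y|)+\lambda\big(X-|y|-(\mu-r^Ty)\big).
\end{equation}
Let $x^0$ be a vertex of $\cF=\{y\in\cP:r^Ty=\mu\}$ with the smallest sum of entries. Put $u_0=|x^0|/N\leq X/N$.

\emph{Suppose first that $\lambda\geq\Lambda(u_0)$.} The vector $x^0$ is $N$-sparse. Its $L$ largest entries form a vector $y$ with $|y|\geq Lu_0$ and $c^Ty\leq c^Tx^0=c^Tx-\lambda(X-Nu_0)$. Hence
\[
G(y)\geq\log(1+Lu_0)+\lambda(X-Nu_0)\geq W(u_0,X)\geq V(X).
\]

\emph{Suppose now that $\lambda<\Lambda(u_0)$.} Let $u$ be the largest number in $[u_0,X/N]$ with $\Lambda(u)\geq\lambda$. Either $\Lambda(u)=\lambda$ or $Nu=X$, so in both cases
\begin{equation}\label{eq:W}
\log(1+Lu)+\lambda(X-Nu)=W(u,X)\geq V(X).
\end{equation}
The segment from $x^0$ to $x$ contains a point of $\cF$ whose entries sum to $Nu$. Apply Lemma \ref{lem:two} at this point with $z=z(u)$, as (\ref{eq:z}) permits.

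If the resulting $y$ satisfies (i), then (\ref{eq:G}) gives
\begin{align*}
G(y)&\geq\log(1+z)-\lambda\big(z-(L-1)u\big)+\lambda(X-Nu)\\
&\geq\log(1+z)-\Lambda(u)\big(z-(L-1)u\big)+\lambda(X-Nu)\\
&=\log(1+Lu)+\lambda(X-Nu),
\end{align*}
where the last step is (\ref{eq:tangent}) at $Y=z(u)$. If $y$ satisfies (ii), then (\ref{eq:G}) gives
\begin{align*}
G(y)&\geq\log(1+|y|)-\lambda(|y|-Lu)+\lambda(X-Nu)\\
&\geq\log(1+Lu)+\lambda(X-Nu),
\end{align*}
because the derivative of $\log(1+Y)$ on $[Lu,z]$ is at least $1/(1+z)=\Lambda(u)\geq\lambda$. In both cases, (\ref{eq:W}) completes the proof.

\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}

Let $p$ be any feasible policy, and let $\nu$ be given by Lemma \ref{lem:dual}. Put $X(\alpha)=\sum_kh_kp_k(\alpha)$ and $\kappa(\alpha)=\sum_{j,k}\nu_jb_{jk}p_k(\alpha)$. By (\ref{eq:LT}), $\E[\kappa]\leq\sum_j\nu_j$. Also, $V(X)$ is integrable because $C<\infty$.

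Fix $\epsilon>0$. By Lemma \ref{lem:state}, for each $\alpha$ there is an $L$-sparse $q\geq0$ that satisfies the ST constraints at $\alpha$ and
\[
\log\Big(1+\sum_kh_kq_k\Big)-\sum_{j,k}\nu_jb_{jk}q_k>V(X(\alpha))-\kappa(\alpha)-\epsilon .
\]
These properties survive a sufficiently small decrease of the positive entries of $q$, so $q$ may be taken rational. Let $q(\alpha)$ be the first such vector in a fixed enumeration of the rational vectors. This defines a measurable policy.

Let $E_i$ be the event that all entries of $f(\alpha,q(\alpha))$, defined in (\ref{eq:f}), are at most $i$. Lemma \ref{lem:dual} applies to the policy $q1_{E_i}$ and gives
\[
C_L\geq\E\big[(V(X)-\kappa-\epsilon)1_{E_i}\big]+\sum_j\nu_j .
\]
Let $i\to\infty$, using dominated convergence, and then let $\epsilon\to0$. With Jensen's inequality, we obtain
\[
C_L\geq\E[V(X)]\geq\E\big[\Phi(\log(1+X))\big]\geq\Phi\big(\E[\log(1+X)]\big).
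\]
The sum-rate of $p$ can be arbitrarily close to $C$, and $\Phi$ is continuous. Hence $C_L\geq\Phi(C)$.

\section{Proof of Theorem \ref{thm:tight}}\label{app:tight}

It suffices to construct channels with bounded gains that have $C\geq R$ and the stated bound on $C_L$. Indeed, multiply all $h_k$ by a common factor $\tau\in(0,1]$, and call the resulting capacity $C(\tau)$. This does not increase $C_L$. The function $C(\tau)$ is nondecreasing and $C(\tau)/\tau$ is nonincreasing, so $C(\tau)$ is continuous. It tends to $0$ with $\tau$, because the gains and the average powers are bounded. Hence $C(\tau)=R$ for some $\tau$. In the first range of (\ref{eq:V}), any channel with $C=R$ proves the claim.

\subsection{The Range $L\leq N<K$}

This range occurs only in Case II, so $N=M$. Take any $u_i,v_i,\pi_i\geq0$, $i=1,2$, with $\pi_1+\pi_2=1$, and put $X_i=Mu_i+v_i$. For $\delta\in(0,1)$, let $\bar u_i=u_i+\delta$ and $\lambda_i=\Lambda(\bar u_i)$. Draw an index $i$ with probability $\pi_i$. Given $i$, draw the gains independently and uniformly from the following intervals:
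\begin{align*}
h_k&\in(u_i,\bar u_i),\quad g_{kk}\in(1,1+\delta), && k\leq M,\\
h_k&\in\big((1-\delta)/\lambda_i,\ 1/\lambda_i\big), && k>M,\\
g_{km}&\in(0,\delta), && k\neq m .
\end{align*}
Set $\Gamma_m^{\rm ST}=1$ for all $m$. Set $P_k^{\rm LT}=1$ for $k\leq M$, and $P_k^{\rm LT}=Q/(K-M)$ for $k>M$, where $Q=\delta+\sum_i\pi_i\lambda_iv_i$.

To bound $C$ from below, let $t=1/(1+\delta(M+v_1+v_2))$. Use $p_k=t$ for $k\leq M$, and $p_k=t\lambda_iv_i/(K-M)$ for $k>M$. The LT-TPC holds, and the interference at each PR is at most $t(1+M\delta+\delta v_i)\leq1$. The total received power is at least $t(1-\delta)X_i$. Replacing $p$ by its conditional expectation given the gains makes it a function of the gains alone. This preserves the constraints and, by concavity, does not lower the sum-rate. Therefore,
\begin{equation}\label{eq:Clower}
\liminf_{\delta\to0}C\geq\sum_i\pi_i\log(1+X_i).
\end{equation}

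To bound $C_L$ from above, take any feasible $L$-user policy. Let $Y$ be the total received power, and let $Z$ be the part of it due to the SUs with $k>M$. By the ST-IPC, each SU with $k\leq M$ contributes at most $\bar u_i$. If $Z=0$, then $Y\leq L\bar u_i$. If $Z>0$, then $Y\leq(L-1)\bar u_i+Z$, and we apply (\ref{eq:tangent}). In both cases,
\begin{equation}\label{eq:pointwise}
\log(1+Y)\leq\log(1+L\bar u_i)+\lambda_iZ\leq\log(1+L\bar u_i)+\sum_{k>M}p_k .
\end{equation}
Taking expectations gives $C_L\leq\sum_i\pi_i\log(1+L\bar u_i)+Q$, and so
\begin{equation}\label{eq:CLupper}
\limsup_{\delta\to0}C_L\leq\sum_i\pi_iW(u_i,X_i).
\end{equation}

Now choose $R'>R$ with $\Phi(R')<\Phi(R)+\epsilon$. By (\ref{eq:Phi}), there are $\pi_i$ and $X_i$ with $\sum_i\pi_i\log(1+X_i)=R'$ and $\sum_i\pi_iV(X_i)<\Phi(R)+\epsilon$. Let $u_i$ attain the minimum in (\ref{eq:V}) for $X_i$, and let $v_i=X_i-Mu_i$. For small $\delta$, (\ref{eq:Clower}) and (\ref{eq:CLupper}) give the first claim. For the second claim, take $\pi_1=1$, which makes the gains independent, and take $X_1$ slightly larger than $e^R-1$.

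\subsection{The Range $L<K\leq N$}

Here $\Phi(R)=V(e^R-1)$, since the latter function is convex. Take $u$ slightly larger than $(e^R-1)/K$. Let the gains be independent and uniform, with $h_k\in(u,u+\delta)$ for all $k$, $g_{km}\in(1,1+\delta)$ for $k=m$, and $g_{km}\in(0,\delta)$ for $k\neq m$. Set all TPC thresholds to $1$. Set the IPC thresholds to $1$ in Case II, where $K\leq M$, and to $2K$ in Cases III and IV.

Every feasible policy has $p_k\leq1$ for all $k$, so $C_L\leq\log(1+L(u+\delta))$. The constant policy $p_k=1/(1+K\delta)$ is feasible, so $C\geq\log(1+Ku/(1+K\delta))$. Both claims follow for small $\delta$.

\section{Proof of Theorem \ref{thm:gap}}\label{app:gap}

Let $s$ and $u$ be related by (\ref{eq:Lambda}). For tightness we use the channels of Appendix \ref{app:tight} with $\pi_1=1$, whose gains are independent. By (\ref{eq:Clower}) and (\ref{eq:CLupper}), the supremum of $C-C_L$ over these channels is at least $\log(1+X)-W(u,X)$ whenever $X\geq Mu\geq0$.

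\emph{Suppose that $Ms_L\geq L$.} Then $\Lambda(u)(1+Lu)=s\geq L/M$. For $0\leq u\leq X/M$, concavity of the logarithm gives
\[
W(u,X)\geq\log(1+Lu)+\frac{LX/M-Lu}{1+Lu}\geq\log(1+LX/M).
\]
Together with (\ref{eq:Vupper}), this shows that $V(X)=\log(1+LX/M)$. Then $V(e^R-1)$ is convex, which proves (\ref{eq:closed}). In particular, $\Phi(R)\geq R-\log(M/L)$, and Theorem \ref{thm:lower} gives the upper bound. For tightness, take $X=Mu$ and let $u\to\infty$.

\emph{Suppose that $Ms_L<L$.} From (\ref{eq:tangent}) and $\Lambda(u)u=D(s)$,
\begin{equation}\label{eq:loss}
\log(1+X)-W(u,X)=(M-L+1)D(s)-D\big(\Lambda(u)(1+X)\big).
\end{equation}
Since $D(s)\leq D(s_L)=s_L/L$ and $D\geq0$, the right-hand side is at most $\Delta(M,L)$. Hence $\Phi(R)\geq R-\Delta(M,L)$, and Theorem \ref{thm:lower} gives the upper bound. For tightness, take $X=z(u)$ and let $u\to\infty$. The condition $X\geq Mu$ holds for large $u$, because
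\[
\Lambda(u)(X-Mu)=1-\Lambda(u)-MD(s)\ \longrightarrow\ 1-Ms_L/L>0 .
\]
The last term of (\ref{eq:loss}) is then zero, and the first tends to $\Delta(M,L)$.

\section{Proof of Corollary \ref{cor:tin}}\label{app:tin}

D-TDMA needs no successive decoding, so $C_{\rm TIN}\geq C_1\geq C-\Delta(M,1)$.

For the converse we use the fact that, without successive decoding, a single strong user is essentially optimal. A sharper statement of this fact is due to Inaltekin and Hanly \cite{Inaltekin}, but the following estimate suffices. Let $y_*$ be the largest received power, and put $\omega=1/(1+|y|-y_*)\in(0,1]$. The strongest SU has rate $\log(1+\omega y_*)$. Every other SU $k$ has rate at most $\omega y_k$, and these bounds sum to $1-\omega$. Since $\omega e^{1-\omega}\leq1$, the sum-rate is at most
\[
\log(1+\omega y_*)+1-\omega\leq\log(e+y_*).
\]

Consider the channels used for tightness in Appendix \ref{app:gap}, with $L=1$ and $\bar u=u+\delta$. Under any feasible policy, $y_*\leq Y_*:=\max(\bar u,Z)$, where $Z$ is again the received power of the SUs with $k>M$. By (\ref{eq:tangent}),
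\[
\log(e+y_*)\leq\log(1+Y_*)+\log\frac{e+\bar u}{1+\bar u}
\leq\log(1+\bar u)+\Lambda(\bar u)Z+\log\frac{e+\bar u}{1+\bar u}.
\]
This is the bound (\ref{eq:pointwise}) with one extra term. Hence (\ref{eq:CLupper}) holds for $C_{\rm TIN}$ after $\log\frac{e+u}{1+u}$ is added to its right-hand side. In both parts of Appendix \ref{app:gap} we let $u\to\infty$, so the extra term vanishes, and $C-C_{\rm TIN}$ comes arbitrarily close to $\Delta(M,1)$.

\end{document}
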